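\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Weak Type $(1,1)$ Bounds for Circular Means over Arbitrary Sets of Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the weak type $(1,1)$ norm of the circular maximal operator in the plane over an arbitrary set of radii. As a consequence, the circular means of every integrable function converge almost everywhere along $r_k\downarrow0$ if and only if $\sum_k r_{k+N}/r_k<\infty$ for some $N$. For $n$ consecutive powers of two the norm has order $\log n$, so the recent lower bound of Lai and Liu is sharp.
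\end{abstract}

\section{Introduction}

The circular mean $A_rf(z)$ is the average of $f$ over the circle of radius $r$ about $z\in\R^2$. For a set $S$ of radii, let $W(S)\le\infty$ be the best constant in
\[ \alpha\,\big|\{\,\textstyle\sup_{r\in S}A_r|f|>\alpha\}\big|\le W(S)\,\|f\|_1 . \]
Each $A_r$ is a contraction on $L^1$, so $W(S)\le\#S$.

For $S=\{2^k\}$ the maximal operator is bounded on $L^p$, $p>1$, by work of Calder\'on \cite{Cal} and of Coifman and Weiss \cite{CW}. Christ \cite{Christ} showed that it maps $H^1$ to weak $L^1$. Seeger, Tao and Wright \cite{STW} proved a weak type $L\log\log L$ inequality, and Cladek and Krause \cite{CK} nearly reached $L\log\log\log L$. Lai and Liu \cite{LL} have now shown that weak type $(1,1)$ fails: $n$ consecutive powers of two have $W(S)\ge c\log n$. These results leave a gap between $\log n$ and $n$. They also do not decide whether any infinite set of radii in the plane has $W(S)<\infty$.

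Our main result gives the order of $W(S)$ for every $S$. For $S=\{r_1<\dots<r_n\}$, let $N(S)$ be the least integer $N\ge1$ such that
\[ \sum_{k=1}^{n-N}\frac{r_k}{r_{k+N}}\le N . \]
For countably infinite $S$, take the supremum over finite subsets.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that
\[ cN(S)\le W(S)\le CN(S) \]
for every nonempty finite or countable set $S\subset(0,\infty)$.
\end{theorem}

The upper bound is new. The lower bound follows from \cite{LL} by a short counting argument. For $n\ge 2$ consecutive powers of two, $N(S)$ has order $\log n$.

\begin{cor}\label{conv}
Let $r_k\downarrow0$. Then $A_{r_k}f\to f$ almost everywhere for every $f\in L^1(\R^2)$ if and only if $\sum_kr_{k+N}/r_k<\infty$ for some $N$.
\end{cor}

For example, convergence holds along $r_k=1/k!$ and along $r_k=k^{-\epsilon k}$ for every $\epsilon>0$. It fails along $r_k=(\log k)^{-k}$.

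The proof compares circles of different radii. Let $f\ge0$ live on a small square, and choose a point according to $f$ and a direction at random. We show that the integral of $f$ over the large circle through this point in this direction rarely depends much on the radius (Proposition~\ref{compare}). The \emph{average} over the circle is then of a given size for only a few radii.

The comparison is an $L^2$ estimate, obtained by counting crossings of curves as in C\'ordoba's argument \cite{Cor}. As in \cite{CK}, we group scales into blocks of the form $[\sigma^2,\sigma]$. The main difficulty is to avoid any loss depending on the number of blocks.

Section~2 sets up the crossing problem and collects the estimates that we use repeatedly. Section~3 bounds the total energy of the crossings. Section~4 applies this bound to circles and proves Theorem~\ref{main} and Corollary~\ref{conv}.

\section{Basic Estimates}

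The constants $c,C$ and those implied by $\lesssim$ and $\approx$ are absolute. Logarithms have base two, and a \emph{dyadic} number is a power of two.

Let $P(t,x)$ be smooth on $\R\times[0,1]$, with
\[ P(t,0)=0,\qquad \tfrac12\le\partial_t\partial_xP\le2,\qquad|\partial_t^2\partial_xP|\le C. \]
To $y=(y_1,y_2)\in[0,1]^2$ attach the curve
\[ z_y(t)=(t,\pi_y(t)),\qquad \pi_y(t)=y_2+P(t,y_1). \]
Let $\mu$ be a measure on $[0,1]^2$ with bounded density and mass $M$, and let $m=\mu\times dt$. For $Z\subset\R^2$ we write $m(Z)$ for $m\{(y,t):z_y(t)\in Z\}$.

A \emph{pair} $p=(y,y')$ has \emph{width} $d(p)=|y_1-y_1'|$, which almost surely lies in $(0,1)$. The function $\pi_y-\pi_{y'}$ has derivative of size $\approx d(p)$ and second derivative $O(d(p))$. So the two curves cross at exactly one point $z_p=(t_p,b_p)$. The \emph{energy} of a set of pairs is
\[ \E(\Q)=\iint_\Q\frac{d\mu(y)\,d\mu(y')}{d(p)} . \]
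Let $S_X$ be the density of the image of $m|_X$ under $(y,t)\mapsto z_y(t)$. A change of variables gives
\begin{equation}\label{L2}
\int S_X^2\,dz\approx\E\{p:(y,t_p)\in X,\ (y',t_p)\in X\}.
\end{equation}

Let $k_\rho(b)=e^{-|b|/\rho}/2\rho$. For $z=(t,b)$ define
\[ d\nu_{z,\rho}(y)=k_\rho(b-\pi_y(t))\,d\mu(y). \]
For $D\subset\R$ we write $\nu_{z,\rho}(D)$ for the measure of $\{y:y_1\in D\}$, and we put $B(x,r)=[x-r,x+r]$. The \emph{height} $h_p(\rho)$ of a pair is the $\nu_{z_p,\rho}$-measure of the interval between $y_1$ and $y_1'$.

For $x\in[0,1]$ and $0<d\le1$ we use the metric
\[ |z-z'|_{x,d}=d\,|t-t'|+\big|b-P(t,x)-b'+P(t',x)\big| , \]
and write $\dist_{x,d}$ for the distance to a set. We have $d|z-z'|\lesssim|z-z'|_{x,d}\lesssim|z-z'|$. Moving $x$ by $O(d)$ changes the metric by a bounded factor. The exponential kernel gives the Harnack inequality
\begin{equation}\label{harnack}
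\nu_{z',\rho}\le e^{C|z-z'|_{x,d}/\rho}\,\nu_{z,\rho}\qquad\text{on }B(x,20d).
\end{equation}
One consequence is that for every $(y,t)$,
\begin{equation}\label{partners}
\mu\{y':\ |t-t_p|\le\rho/d(p),\ h_p(\rho)\le\lambda\}\lesssim\lambda\rho .
\end{equation}
Indeed, all these curves pass within $C\rho$ of $z_y(t)$, and we can apply (\ref{harnack}) to points $y'$ approaching the farthest position on either side of $y$.

The \emph{good set} is
\[ G=\{z=(t,b):\ |t|\le1,\ \nu_{z,\rho}(\R)\le1\text{ for all }\rho>0\}. \]
We assume it is nonempty, so that $M\lesssim1$, and put $\delta(z)=\dist(z,G)$. The curves passing within $\rho$ of a point of $G$ have mass $O(\rho)$. Hence
\begin{equation}\label{cap}
\nu_{z,\rho}(B(x,20d))\lesssim1+\frac{\dist_{x,d}(z,G)}{\rho},\qquad \nu_{z,\rho}(\R)\lesssim1+\frac{\delta(z)}\rho .
\end{equation}

Our scales are $\sigma_j=2^{-2^{j/2}}$, so that $\sigma_{j+2}=\sigma_j^2$. The index $j$ will always exceed a large absolute constant. The layers $L_j=\{\sigma_{j+9}\le\delta\le\sigma_{j-7}\}$ have bounded overlap, so
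\begin{equation}\label{layers}
\sum_jm(L_j)\lesssim M.
\end{equation}
Define the integer $i=i(p)$ by $\sigma_{i+1}<d(p)\le\sigma_i$. If $i(p)\le j-2$, then $\sigma_j/d(p)\le\sigma_{j-4}$. With a small absolute constant $c_0$, let
\[ d\E_*=\mathbf 1\{\delta(z_p)\le\sigma_{i-3}\}\,e^{-c_0h_p(\sigma_{i+2})}\,d\E , \]
and let $U$ be the total mass of $\E_*$. It is finite by (\ref{L2}). Our goal is to show that $U\lesssim M$.

\begin{lemma}\label{overlap}
Let $\Q$ consist of pairs with $i(p)\le j-2$, and put
\[ \xi=\big(\delta(z_y(t))+|\pi_y(t)-\pi_{y'}(t)|\big)/\sigma_j. \]
Then
\[ \iint_\Q\int\frac{e^{-\xi/4}}{\sigma_j}\,dt\,d\mu\,d\mu\lesssim\E_*\big(\Q\cap\{\delta(z_p)\le\sigma_{j-5}\}\big)+\sigma_jM. \]
\end{lemma}

\begin{proof}
We have $\int\sigma_j^{-1}e^{-\xi/8}dt\lesssim1/d(p)$. So the times with $\xi\ge\sigma_j^{-1/10}$ contribute $O(\sigma_jM)$. At any other time, $\dist_{y_1,d(p)}(z_p,G)\lesssim\xi\sigma_j$. This gives $\delta(z_p)\le\sigma_{j-5}$, and $h_p(\sigma_{i+2})\lesssim1+\xi$ by (\ref{cap}). Thus $e^{-\xi/8}\lesssim e^{-c_0h_p(\sigma_{i+2})}$ if $c_0$ is small.
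\end{proof}

Fix $c_1\in(0,1)$ so small that the factor in (\ref{harnack}), with $d=d(p)$, is at most $1.1$ between $z_p$ and $z_y(t)$ whenever $|t-t_p|\le c_1\rho/d(p)$. A set $\Q$ of pairs has \emph{multiplicity} at most $k$ at scale $\sigma_j$ if, for each $(y,t)$, the widths of the pairs $(y,y')\in\Q$ with $|t-t_p|\le c_1\sigma_j/d(p)$ lie in at most $k$ dyadic ranges.

\begin{lemma}\label{cover}
Let $\sigma_{j+4}\le\tau\le\sigma_j$. Let $\Q$ have multiplicity at most $k$ at scale $\sigma_j$, and suppose its pairs satisfy $i(p)\le j-2$ and $h_p(\tau)\le\theta$. Then $\E(\Q)\lesssim k\theta\,m(X)$, where $X$ is the set of $(y,t)$ for which some $p=(y,y')\in\Q$ satisfies one of the following:
\begin{itemize}
\item[(a)] $|t-t_p|\le\sigma_{j+6}$;
\item[(b)] $|t-t_p|\le\tau/d(p)$, and $\nu_{z_y(t),\rho}(B(y_1,2d(p)))\ge\theta$ for some $\rho\in[\sigma_{j+7},\tau]$.
\end{itemize}
\end{lemma}

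\begin{proof}
Fix $y$ and a dyadic $d$, and consider the pairs $(y,y')\in\Q$ of width in $(d/2,d]$. Let $\eta$ be the image of $d\mu(y')/d$ under $y'\mapsto t_p$, and let $T(p,\rho)=B(t_p,\rho/d)$. By (\ref{partners}),
\[ \eta(T(p,\rho))\le C\theta\,|T(p,\rho)| \]
when $\rho=c_1\tau$. Decrease $\rho$ until this inequality is about to fail or $\rho=\sigma_{j+7}$, and call the resulting interval $T(p)$. In the first case every $t\in T(p)$ satisfies (b), provided $C$ is large. In the second case every $t\in T(p)$ satisfies (a).

Passing to a subcover of overlap two, we see that $\eta$ has mass $\lesssim\theta|\bigcup_pT(p)|$. Now sum over $d$ and integrate in $y$.
\end{proof}

To obtain small multiplicity we charge each pair to its lighter end, a device familiar from heavy path decompositions of trees \cite{ST}. Bisect the interval between $y_1$ and $y_1'$. Call $(y,y')$ \emph{light} at scale $\sigma_j$ if the half next to $y_1$ has no more $\nu_{z_p,\sigma_j}$-mass than the other half. One of $(y,y')$ and $(y',y)$ is always light.

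\begin{lemma}\label{light}
The light pairs with $\lambda\le h_p(\sigma_j)\le\lambda'$ have multiplicity $O(\log(2\lambda'/\lambda))$.
\end{lemma}

\begin{proof}
Fix $(y,t)$ and one side of $y_1$. Let $F(d)$ be the $\nu_{z_y(t),\sigma_j}$-mass within distance $d$ of $y_1$ on that side. Each width $d$ to be counted satisfies $F(d)\ge\frac32F(d/2)$ and $\lambda/2\le F(d)\le2\lambda'$. Since $F$ is increasing, the claim follows.
\end{proof}

Next we bound the large changes of $\nu_{z,\rho}$ as $\rho$ varies. Given $r$ and $(y,t)$, a \emph{$\theta$-swing} is an interval of values of $\rho$ such that
\[ \nu_{z_y(t),\rho}(B(y_1,r))\ge1000\,\theta \]
at one endpoint, and
\[ \nu_{z_y(t),\rho}(B(y_1,8r))\le\theta/1000 \]
at the other.

\begin{lemma}\label{swing}
Let $a\ge2$, $L\ge4$ and $j_*\ge L+C$ be integers. For $j\ge j_*$ let $r_j\in[\sigma_{j-L+2},\sigma_{j-L}]$ be dyadic. Let $V_j(y,t,\theta)$ be the largest number of disjoint $\theta$-swings in $[\sigma_{j+a},\sigma_j]$, with $r=r_j$. Set $V_j=0$ unless $\delta(z_y(t))\le\sigma_{j-1}$ and $\theta\ge8^{-j}$. Then for $0\le\theta_-<\theta_+\le1$ and $A\ge1$,
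\[ \sum_{j\ge j_*}\ \sum_{\substack{\theta\ \mathrm{dyadic}\\2\theta_-\le\theta\le\theta_+}}\theta\int V_j\,dm\lesssim a\theta_+M+aA^{-c}U+\sum_{j\ge j_*+a}\E_*(\X_j), \]
where $\X_j$ consists of the pairs with
\[ L-2\le j-i(p)\le L+a+1,\quad\delta(z_p)\le\sigma_{j-5},\quad\theta_-/A\le h_p(\sigma_j)\le2A\theta_+ . \]
In particular, the left side is $O(a(M+U))$.
\end{lemma}

\begin{proof}
We may assume $8^{-j_*}\le\theta_+$. Take a randomly translated dyadic grid on $\R$, and let $\mathcal D_j$ be its intervals of length $4r_j$. Let $\nu^j_{z,\rho}$ be the restriction of $\nu_{z,\rho}$ to the $y$ with $\delta(z_y(t))\le\sigma_{j-2}$. If $\rho\le\sigma_j$ and $\delta(z)\le2\sigma_{j-1}$, the restriction removes mass at most $8^{-j}$. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''=\mathbf 1_{[\theta_-,\theta_+]}$. Put
\[ Y_j(\rho)=\mathbb E\sum_{D\in\mathcal D_j}\int\Phi(\nu^j_{z,\rho}(D))\,dz , \]
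where $\mathbb E$ averages over the grid. Note that $Y_j\lesssim\theta_+M$.

We first show that
\begin{equation}\label{doob}
\sum_\theta\theta\int V_j\,dm\lesssim Y_j(\sigma_{j+a})-Y_j(\sigma_j).
\end{equation}
With probability $\frac12$, the interval $D\in\mathcal D_j$ containing $y_1$ lies between $B(y_1,r_j)$ and $B(y_1,8r_j)$. Fix $t$ and $D$, consider only such $y$, and write $u(b,\rho)=\nu^j_{(t,b),\rho}(D)$. Each swing of $y$ contains an interval on which $u(\pi_y(t),\cdot)$ passes from one end of $[\theta/500,500\theta]$ to the other.

Suppose $y$ has $k$ disjoint such passages, and let $\rho$ be their smallest endpoint. The curves from $D$ through $B(\pi_y(t),\rho)$ have mass $O(\theta\rho)$. Also, every $b$ in this interval has $k$ passages across $[\theta/100,100\theta]$. By covering,
\[ \mu\{y:V_j\ge k\}\lesssim\theta\,\big|\{b:\ u(b,\cdot)\text{ has $k$ passages across }[\theta/100,100\theta]\}\big| . \]
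For $\rho'<\rho$ and $\epsilon=(\rho'/\rho)^2$, the Fourier transform shows that $k_\rho=\epsilon k_{\rho'}+(1-\epsilon)k_{\rho'}*k_\rho$. So on any finite set of values of $\rho$ there is a process $\zeta_\rho$ with independent symmetric increments and densities $k_\rho$. Give $b$ Lebesgue measure. Then $u(b+\zeta_\rho,\rho)$ is a martingale as $\rho$ decreases.

With probability at least $\frac12$ we have $|\zeta_\rho|\le2\rho$ at both ends of a given passage, and then the martingale crosses $[\theta/2,\theta]$. If $\Psi''=\mathbf 1_{[\theta/2,\theta]}$, optional stopping bounds $\theta^2/8$ times the expected number of such crossings by the increase in the expectation of $\Psi$. Exhausting the values of $\rho$ and summing over $\theta$ gives (\ref{doob}).

Now sum (\ref{doob}) along each progression of step $a$. It remains to estimate $Y_{j-a}(\sigma_j)-Y_j(\sigma_j)$. Replacing $\nu^{j-a}$ by $\nu^j$ costs $O(a\theta_+M)$ in total, since $\Phi'\le\theta_+$. For an atomless measure $\nu$ on an interval $D$,
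\[ \Phi(\nu(D))=\iint_{x<x'}\Phi''(\nu[x,x'])\,d\nu(x)\,d\nu(x'). \]
Take $\nu=\nu^j_{z,\sigma_j}$. The cost of replacing $\mathcal D_{j-a}$ by $\mathcal D_j$ is the integral over $z$ of the right side, restricted to pairs that the refinement separates. For fixed $y$ and $z$, the integral over $y'$ is at most $2\theta_+$. Hence the $(y,t)$ with $\delta(z_y(t))>\sigma_j$ cost $O(\theta_+M)$ in total, by (\ref{layers}). So do the pairs of width at most $\sigma_{j-L+3}$, because they are separated with probability at most $\sigma_{j-L+3}/\sigma_{j-L+2}$.

The remaining pairs have $L-2\le j-i(p)\le L+a+1$. Let
\[ \xi'=(|b-\pi_y(t)|+|b-\pi_{y'}(t)|)/\sigma_j. \]
The part with $\xi'\ge\sigma_j^{-1/10}$ is $O(\sigma_jM)$. Elsewhere, if $\xi'\le c\log A$ and the integrand is nonzero, then (\ref{harnack}) gives $\theta_-/A\le h_p(\sigma_j)\le2A\theta_+$. If $\xi'>c\log A$, then $e^{-\xi'}\le A^{-c/2}e^{-\xi'/2}$. Integrating in $b$ and applying Lemma~\ref{overlap} to each part completes the proof.
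\end{proof}

The last lemma of this section discards pairs whose height is far below the mass that recently surrounded them. Let $n$ be a large dyadic integer, and let $2^{-n}\le\lambda\le2^{-n/16}$. Call $p$ \emph{$(n,\lambda)$-dominated} if for some $j\ge n$ and some $\rho\in[\sigma_{j-5},\sigma_{j-n/2}]$,
\[ 2\le j-i(p)\le n/2,\qquad\delta(z_p)\le\sigma_{j-5},\qquad h_p(\sigma_j)\le\lambda, \]
\[ \nu_{z_p,\rho}(B(y_1,\sigma_{j-n/2}))\ge\sqrt\lambda . \]

\begin{lemma}\label{dominated}
The $(n,\lambda)$-dominated pairs have energy $O(n\sqrt\lambda\,(M+U))$.
\end{lemma}

\begin{proof}
Fix $j$ and a dyadic $r\approx\sigma_{j-n/2-3}$. Let $|t-t_p|\le\sigma_j/d(p)$, and write $\nu=\nu_{z_y(t),\sigma_j}$. If $\nu(B(y_1,8r))\le c\sqrt\lambda$, then $(y,t)$ has a $\theta$-swing for a fixed dyadic $\theta\approx\sqrt\lambda$.

Suppose instead that $\nu(B(y_1,8r))>c\sqrt\lambda$. The points within $\sigma_{j-1}$ of both $y_1$ and $y_1'$ lie between them, and so have $\nu$-mass $O(\lambda)$. Hence one of $y,y'$ sees mass $\gtrsim\sqrt\lambda$ at distances in $(\sigma_{j-1},10r]$.

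Let $Z_j$ be the set of $(y,t)$ with $\delta(z_y(t))\le\sigma_{j-6}$ that have such a swing or see such mass. By (\ref{partners}), the energy in question is $\lesssim\lambda\sum_jm(Z_j)$. The swings contribute $O(n\lambda^{-1/2}(M+U))$ to this sum, by Lemma~\ref{swing} with $a=n/2$ and $L=4$. The other $(y,t)$ contribute no more: use (\ref{layers}) where $\delta>\sigma_j$, and Lemma~\ref{overlap} where $\delta\le\sigma_j$.
\end{proof}

\section{Energy of Crossings}

\begin{theorem}\label{energy}
$U\lesssim M$.
\end{theorem}

Let $K$ be a large dyadic integer. Implied constants will not depend on it. We will show that
\begin{equation}\label{goal}
U\lesssim K^2M+U/K,
\end{equation}
which suffices because $U<\infty$.

Pairs with $i(p)\le C$ have energy $O(M)$. So do pairs with $z_p\in G$, by (\ref{L2}). For any other pair counted by $\E_*$, let $j=j(p)$ be the least integer $j\ge i(p)+2$ with $\delta(z_p)>\sigma_{j+5}$. Call $l=j-i(p)$ the \emph{age} of $p$, and write $h=h_p(\sigma_j)$. Then
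\[ \sigma_{j+5}<\delta(z_p)\le\sigma_{j-5}. \]
If $l>2$, then $\delta(z_p)\le\sigma_{j+4}$, and so $h\lesssim1$. All of these notions are symmetric in $y$ and $y'$. At the cost of a factor two, we therefore consider only pairs that are light at scale $\sigma_{j(p)}$.

If $\theta$ exceeds a large constant, the set $X$ of Lemma~\ref{cover} lies over $L_j$, by (\ref{cap}). So by Lemmas~\ref{cover} and~\ref{light}, the pairs with $2^{-K}<h\le C$ have energy $O(KM)$. Likewise, the pairs with $h\approx\theta\ge C$ have energy $O(\theta M)$. They have age two and weight $e^{-c\theta}$, so they contribute $O(M)$ to $U$.

For the remaining pairs with $h>0$, define the dyadic integer $n\ge K$ by
\[ 2^{-2n}<h\le2^{-n}. \]
Those with $n>j$ or $h=0$ have energy $\lesssim\sum_j2^{-j}M$, by (\ref{partners}). A pair with $K\le n\le j$ is \emph{old} if $l>10\log n$, and \emph{young} otherwise. The estimate (\ref{goal}) follows from Propositions~\ref{old} and~\ref{young} below.

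\subsection{Old Pairs}

\begin{prop}\label{old}
The old pairs have energy $O(K^2M+U/K)$.
\end{prop}

For each $j$, tile the plane by squares of side $\sigma_j$. Consider those squares $Q$ that contain the crossing of an old pair with $j(p)=j$. By (\ref{cap}), $m(5Q)\lesssim\sigma_j^2$. Put
\[ \Omega_Q=3Q\cap\{\sigma_{j+7}\le\delta\le\sigma_{j+3}\},\qquad\epsilon_Q=\max\big(m(\Omega_Q)/\sigma_j^2,\,2^{-j}\big), \]
\[ H=100+\log_+(1/\epsilon_Q),\qquad\omega=\sigma_j^{1/H}. \]
An old pair crossing in $Q$ is \emph{narrow} if $d(p)<\omega$, and \emph{wide} otherwise.

\begin{lemma}\label{narrow}
The narrow pairs have energy $O(M+U/K)$.
\end{lemma}

\begin{proof}
An old pair of age $l$ has $h\ge\lambda_l$, where $\log(1/\lambda_l)=2^{1+l/10}$. If it is narrow, then $H>2^{(l-1)/2}$, so
\begin{equation}\label{tiny}
m(\Omega_Q)\lesssim2^{-2^{(l-1)/2}}\sigma_j^2 .
\end{equation}
We apply Lemma~\ref{cover} with $\tau=\sigma_{j+4}$ and $\theta$ a large constant, so that $X$ lies over $\Omega_Q$. Consider the quarter of the interval between $y_1$ and $y_1'$ that is next to $y_1$.

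First take the pairs for which this quarter has $\nu_{z_p,\sigma_j}$-mass at most $\lambda_l/2$. In the notation of Lemma~\ref{light}, their widths satisfy $F(d/4)\le0.6\lambda_l$ and $F(d)\ge0.9\lambda_l$. As $d$ grows, $F(d)$ increases and $\lambda_l$ decreases. So these pairs, of all ages together, have multiplicity $O(1)$. Their energy is $\lesssim\sum_{j,Q}m(\Omega_Q)\lesssim M$.

For given $Q$ and $l$, the other narrow pairs have energy $\lesssim2^{l/10}m(\Omega_Q)$. If there is such a pair, then its near quarter and its far half both have mass at least $\lambda_l/2$. By (\ref{harnack}),
\[ \lambda_l^2\sigma_j^2\lesssim\int_Q(\nu_{z,\sigma_j}\times\nu_{z,\sigma_j})\{p:\ l-1\le j-i(p)\le l\}\,dz . \]
By Lemma~\ref{overlap}, the right side sums over $Q$ and $j$ to $O(M+U)$. Together with (\ref{tiny}), this bounds the energy by a constant times
\[ \sum_{l>10\log K}2^{l/10}\lambda_l^{-2}\,2^{-2^{(l-1)/2}}(M+U)\lesssim(M+U)/K. \qedhere \]
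\end{proof}

For the wide pairs we thicken the curves. Given positive Lipschitz functions $\rho_y(t)$, define
\[ F_y(z)=\frac{\mathbf 1\{|b-\pi_y(t)|\le\rho_y(t)\}}{2\rho_y(t)},\qquad \Theta_y(z)=F_y(z)\,\rho_y'(t)\,\frac{b-\pi_y(t)}{\rho_y(t)} . \]
Suppose $|\rho_y'|,|\rho_{y'}'|\le d(p)/10$. For $v,v'\in[-1,1]$, the graphs of $\pi_y+v\rho_y$ and $\pi_{y'}+v'\rho_{y'}$ cross at exactly one point $z^*$. Changing variables from $z^*$ to $(v,v')$ gives, for $w\ge0$,
\begin{equation}\label{jacobian}
\int w\,\big|(\pi_y'-\pi_{y'}')F_yF_{y'}+\Theta_yF_{y'}-F_y\Theta_{y'}\big|\,dz=\frac14\iint w(z^*)\,dv\,dv'.
\end{equation}
The expression between the bars has constant sign and size $\approx d(p)F_yF_{y'}$. In particular, $\int F_yF_{y'}\approx1/d(p)$.

\begin{lemma}\label{wide}
The wide pairs have energy $O(K^2M+U/K)$.
\end{lemma}

\begin{proof}
\emph{Step 1: cells and packets.} For each $j$ we will choose a dyadic $r\in[\sigma_j^{2/3},\sigma_j^{1/2}]$. A \emph{column} $D$ is a dyadic interval of length $r$, with left endpoint $x_D$. We write $y\in D$ for $y_1\in D$.

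Fix $Q$. Since $H\le j+100$, the number $\omega$ is smaller than any constant we need, and $r\ll\omega$. Cover $(\sigma_{j+5},\sigma_{j+4}]$ by $O(H)$ consecutive ranges $(\omega\rho_0,\rho_0]$. For each range put
\[ \rho_-=\omega^4\rho_0,\qquad\rho_+=\omega^{-3}\rho_0,\qquad\Omega=3Q\cap\{\omega^3\rho_0\le\delta\le\omega^{-2}\rho_0\}. \]
Divide the time axis into dyadic intervals $J$ of length in $[\rho_+/r,2\rho_+/r)$, and into dyadic intervals $I$ of length in $[\rho_-/r,2\rho_-/r)$.

A \emph{cell} is a choice of $j$, $Q$, a range and $J$. Its pairs are the wide pairs with $z_p\in Q$, $t_p\in J$ and $\delta(z_p)$ in the range. Let $\Omega_J$ be the part of $\Omega$ over $3J$. The sets $\Omega_J\subset\Omega_Q$ have bounded overlap as the cell varies.

For a pair of the cell, let $\rho_p=\dist_{y_1,d(p)}(z_p,G)$. Its \emph{tile} is the ball of radius $\rho_p/2$ about $z_p$ in the same metric. On the tile,
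\[ \omega^2\rho_0\lesssim\rho_p\lesssim\delta(z)\lesssim\rho_0/\omega . \]
So $\Omega_J$ contains the disc of radius $\delta(z)/2$ about each point $z$ of the tile.

Let $T_y=\{t:z_y(t)\in\Omega\}$, and define
\[ \beta_J(y)=\frac{|T_y\cap3J|}{|J|},\qquad\beta_I(y)=\frac{|T_y\cap I|}{|I|},\qquad\epsilon=\epsilon_Q/H. \]
Sort the points $y$ with $\beta_J(y)>0$ into \emph{packets} $\s$, according to their column and the dyadic number $\kappa\approx K(\beta_J(y)+\epsilon)$. Attach to the cell the quantities
\[ \mathsf B=\sum_\s\frac\kappa K\mu(\s)|J|,\qquad\Gamma=\int_{\Omega_J}\log_+\frac{\beta_I(y)}{\beta_J(y)+\epsilon}\,dm(y,t), \]
where $I$ is the interval containing $t$. Note that $m(\Omega_J)\lesssim\mathsf B$. We claim that for suitable choices of $r$,
\begin{equation}\label{budget}
\sum_{\text{cells}}(\mathsf B+\Gamma)\lesssim M .
\end{equation}

For fixed $Q$, the sum of $\mathsf B$ is
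\[ \lesssim m(\Omega_Q)+H\epsilon\,m(5Q)\lesssim m(\Omega_Q)+2^{-j}m(5Q), \]
which is acceptable. To treat $\Gamma$, let $\beta^s$ be the average of $\mathbf 1_{T_y}$ on dyadic intervals of length $s$, and put
\[ e_y(s)=\int(\beta^s+\epsilon)\log(1+\beta^s/\epsilon)\,dt . \]
By convexity, $e_y$ is decreasing in $s$, and $0\le e_y\lesssim H|T_y|$. The inequality $x\log_+(x/x')\le x\log(x/x')+x'$ gives
\[ \sum_J\Gamma\lesssim\int\big(e_y(|I|)-e_y(|J|)\big)\,d\mu(y)+\sum_J\mathsf B . \]
A given $s$ lies between $|I|$ and $|J|$ for a fraction $O(1/H)$ of the choices of $r$. So the integral has average $O(m(\Omega))$ over these choices. Choosing the best $r$ for each $j$ proves (\ref{budget}).

Let $p=(y,y')$ be a pair of the cell, with $y\in\s$. Call it \emph{early} if $\nu_{z_p,\rho}(\s)\le\kappa$ for all $\rho\in[\rho_p,\rho_+]$, and \emph{late} otherwise.

\medskip
\emph{Step 2: an orthogonality estimate.} For a packet $\s$ in column $D$, let $\rho^\s(z)$ be the least $\rho\in[\rho_-,\rho_+]$ such that $\nu_{z,\rho'}(\s)\le\kappa$ for all $\rho'\in(\rho,\rho_+]$. Thicken the curve of $y\in\s$ using
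\[ \rho_y(t)=c\min\Big(\rho_+,\ \inf_{z\in J\times\R}\big(\rho^\s(z)+|z-z_y(t)|_{x_D,r}\big)\Big). \]
Then $|\rho'_y|\lesssim cr$. Let $\bar F_y$ be the thickening with constant radius $c\rho_+$, and let $\Delta_y=F_y-\bar F_y$. Integrating over all packets of the cell, we claim that
\begin{equation}\label{bessel}
\sum_{\text{cells}}\Big\|\int\Delta_y\,d\mu(y)\Big\|_2^2\lesssim KM .
\end{equation}

Call $y$ \emph{active} at time $t$ if $\rho_y(t)<c\rho_+$. This forces $t\in3J$. Almost everywhere, $\Delta_y$ and $\Theta_y$ vanish at inactive times. The thickened curves of a packet that cover a given point have comparable radii. So (\ref{harnack}) and the definition of $\rho_y$ give
\[ a_\s:=\int_{\s}(F_y+\bar F_y)\mathbf 1_{\text{active}}\,d\mu\lesssim\kappa . \]
Let $a_D=\sum_{\s\subset D}a_\s$. The packets of a column have distinct dyadic values of $\kappa$, so $a_D^2\lesssim\sum_{\s\subset D}\kappa a_\s$. Therefore
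\[ \sum_D\int a_D^2\lesssim K\mathsf B. \]
This controls the terms of (\ref{bessel}) from equal or adjacent columns.

For other $y,y'$, apply (\ref{jacobian}) with $w=1/|\pi_y'-\pi_{y'}'|$ to each of the four products in $\Delta_y\Delta_{y'}$. Each time the right side is $w(z_p)+O(\rho_+/r^2)$, so
\[ \int\Delta_y\Delta_{y'}=-\int\frac{\Theta_y\Delta_{y'}-\Delta_y\Theta_{y'}}{\pi_y'-\pi_{y'}'}+O(\rho_+/r^2). \]
Both integrals vanish unless $z_p\in5Q$ and $t_p\in CJ$. Thus a pair produces an error in $O(j)$ cells for each $j$. Since $\rho_+/r^2\le\sigma_j$, the errors total $O(M)$.

Let $v_D=\partial_tP(t,x_D)$. For $y\in D$ and $y'\in D'$,
\[ \frac1{\pi_y'-\pi_{y'}'}=\frac1{v_D-v_{D'}}+O\Big(\frac r{|x_D-x_{D'}|^2}\Big). \]
The numbers $v_D$ are $r/2$-separated. Hence the matrix $(v_D-v_{D'})^{-1}$, $D\ne D'$, has norm $O(1/r)$ on $\ell^2$, by the Hilbert inequality of Montgomery and Vaughan \cite{MV}. This remains true if adjacent columns are omitted, and it is clear for the error matrix. Since $\int_D|\Theta_y|\,d\mu\lesssim ra_D$ and $\int_D|\Delta_y|\,d\mu\le a_D$, the nonadjacent columns contribute $O(\sum_D\int a_D^2)$. With (\ref{budget}), this proves (\ref{bessel}).

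\medskip
\emph{Step 3: early pairs.} For each $j$, let $F^*_y$ be the thickening of $y\in D$ with radius $c\,(\dist_{x_D,r}(z_y(t),G)+\sigma_{j+9})$. Put $S_j=\int F^*_y\,d\mu$ and $Z_j=\{\sigma_{j+7}\le\delta\le\sigma_{j+3}\}$. Then
\begin{equation}\label{Sj}
\sum_j\int_{Z_j}S_j\lesssim M,\qquad\sum_j\int_{Z_j}S_j^2\lesssim M+U .
\end{equation}
The first bound follows from (\ref{layers}). Each column contributes $O(1)$ to $S_j$, by (\ref{cap}), so the first bound also handles equal and adjacent columns in the second. If two other thickened curves meet in $Z_j$, then $i(p)\le j-2$ and $\sigma_{j+9}\le\delta(z_p)\le\sigma_{j+2}$. Such a pair has weight $\approx1$ in $\E_*$ and occurs for $O(1)$ values of $j$. Now (\ref{jacobian}) gives the second bound.

For an early pair, $F_y$ and $F^*_{y'}$ both have radius $O(c\rho_p)$ at time $t_p$. For small $c$ they therefore meet only inside the tile, and
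\[ \int_{\Omega_J}F_yF^*_{y'}\approx1/d(p). \]
Also $\int\bar F_y\,d\mu\lesssim1$ on $\Omega$, by (\ref{cap}). So the early pairs of a cell have energy
\[ \lesssim\int_{\Omega_J}S_j+\Big\|\int\Delta_y\,d\mu\Big\|_2\,\|S_j\|_{L^2(\Omega_J)} . \]
By (\ref{bessel}) and (\ref{Sj}), the sum over cells is
\[ \lesssim M+\sqrt{KM(M+U)}\lesssim K^2M+U/K. \]

\medskip
\emph{Step 4: late pairs.} Let $t_I$ be the midpoint of $I$. For $z=(t,b)$ with $t\in I$, put
\[ D(z,\rho)=\{y\in D:\ |\pi_y(t_I)-P(t_I,x_D)-b+P(t,x_D)|\le\rho\}. \]
The expression between the bars is $\pi_y(t)-b+O(\rho_-)$. Its advantage is that on each $I$, all the sets $D(z,\rho)$ are intervals in a single coordinate on $D$.

Fix $(y',t)$ and a packet $\s\subset D$, and write $z=z_{y'}(t)$. Let $Y$ be the set of $y\in\s$ such that $p=(y,y')$ is a late pair of the cell and $|t-t_p|\le c\rho_p/d(p)$. Suppose $Y$ is nonempty. Then $z$ lies in the tiles of these pairs. Each $\rho_p$ is comparable to $\dist_{y_1',d}(z,G)$, where $d=\dist(y_1',D)$. So for small $c$ there is a number $\rho=\rho(y',t,D)\approx\rho_p$ with
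\[ Y\subset D(z,\rho),\qquad\rho\le\min(\rho_p,\ \delta(z)/100). \]
The energy of the late pairs of the cell is
\begin{equation}\label{late}
\lesssim\int\sum_\s\frac{\mu(Y)}\rho\,dm(y',t).
\end{equation}

We will use the following covering principle. Fix $t$, $D$, $\lambda$ and a set $X$ of points of $D$. Suppose that each $y'$ in a set $X'$ has a radius $\rho'\ge\rho(y',t,D)$ with $\mu(X\cap D(z,\rho'))\gtrsim\lambda\rho'$. Then
\begin{equation}\label{vitali}
\lambda\,\mu(X')\lesssim\mu(X).
\end{equation}
To see this, choose disjoint intervals by Vitali's lemma. Among the $y'$ assigned to a chosen interval, apply (\ref{cap}) to one that is nearly farthest from $D$. This bounds their total mass by a constant times the length of the interval.

We split (\ref{late}) into three parts. In each part, $\lambda$ runs over dyadic numbers.

\smallskip
(i) \emph{$\mu(Y)/\rho\approx\lambda>\kappa$, and at least half of $Y$ has $\beta_I>\lambda/K$.} Apply (\ref{vitali}) to
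\[ X=\{y\in\s:\ t\in T_y,\ \beta_I(y)>\lambda/K\}. \]
Summing over $\lambda$ and $\s$ gives $O(\mathsf B+\Gamma)$.

\smallskip
(ii) \emph{$\mu(Y)/\rho\le\kappa$.} Choose $\lambda$ comparable to
\[ \min\Big(\kappa,\ \sup_{\rho\le\rho'\le\delta(z)/10}\mu(\s\cap D(z,\rho'))/\rho'\Big), \]
so that $\mu(Y)/\rho\lesssim\lambda\le\kappa$. Let $X_\lambda$ be the set of $(y,t)$ with $y\in\s\cap D(z,\delta(z)/10)$ for some $y'$ that has this value of $\lambda$. Then $X_\lambda$ lies over $\Omega_J$. By (\ref{vitali}), the contribution of $\s$ is $\lesssim\sum_\lambda m(X_\lambda)$.

Since the pairs are late, some interval $D(z,\rho')$ with $\rho'\ge\rho$ has $\s$-mass $\gtrsim\kappa\rho'$. If $\lambda\ll\kappa$, then $\rho'>\delta(z)/10$. So each point of $X_\lambda$ lies in an interval of $\s$-density $O(\lambda)$, which lies in an interval of $\s$-density $\gtrsim\kappa$. For a fixed $I$, intervals of the second kind cover length $O(\mu(\s)/\kappa)$. Hence the points $y$ that occur in $X_\lambda$ during $I$ have mass $O(\lambda\mu(\s)/\kappa)$. This bound is trivial if $\lambda\approx\kappa$.

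It follows that the part of $X_\lambda$ with $\beta_I\le(\kappa/K)\sqrt{\kappa/\lambda}$ has measure
\[ \lesssim\sqrt{\lambda/\kappa}\;(\kappa/K)\,\mu(\s)|J| . \]
These terms sum to $O(\mathsf B)$. The other parts sum to $O(\mathsf B+\Gamma)$.

\smallskip
(iii) \emph{The remaining terms.} Group them by column, and choose $\lambda\approx\mu(D(z,\rho))/\rho$. The group is $O(\lambda)$. Moreover $\epsilon\lesssim\lambda\lesssim1$, and some $y^*\in D(z,\rho)$ has $\beta_I(y^*)\lesssim\lambda/K$. The columns with
\[ \lambda\le C\,\nu_{z,\delta(z)}(B(x_D,10r)) \]
contribute $O(1)$ to the integrand of (\ref{late}), by (\ref{cap}), and so $O(\mathsf B)$ in all.

For the other columns, let $X_\lambda$ be the set of $(y,t)$ with $y\in D(z,\rho)$ for some $y'$ that has this value of $\lambda$. By (\ref{vitali}), their contribution is $\lesssim\sum_\lambda m(X_\lambda)$.

Fix $y$ and $I$ such that $(y,t)\in X_\lambda$ for some $t\in I$. If $C$ is large, then by (\ref{harnack}), at every time in $I$ the point $y$ has a $\theta$-swing in $[\rho_-,\rho_+]$. Here $\theta\le1$ is a fixed small dyadic multiple of $\lambda$. Among the occurrences of $y$ in $X_\lambda$ during $I$, choose one whose $\rho$ is within a factor two of the infimum, and take its $y^*$. At any other occurrence, $y^*\in D(z,5\rho)$, and so $t\in T_{y^*}$. Therefore the times $t\in I$ with $(y,t)\in X_\lambda$ fill a fraction $O(\lambda/K)$ of $I$.

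For each $Q$, the ranges $[\rho_-,\rho_+]$ have bounded overlap and lie in $[\sigma_{j+7},\sigma_{j+3}]$. So Lemma~\ref{swing}, with $a=4$ and $L=5$, gives
\[ \sum_{\text{cells}}\sum_\lambda m(X_\lambda)\lesssim\frac1K\sum_{j,\theta}\theta\int V_{j+3}\,dm\lesssim\frac{M+U}K . \]
In view of (\ref{budget}), the late pairs have energy $O(M+U/K)$.
\end{proof}

Lemmas~\ref{narrow} and~\ref{wide} prove Proposition~\ref{old}.

\subsection{Young Pairs}

We bound the young pairs in terms of the others. Let $U'$ be the $\E_*$-measure of all pairs that are not young. We have shown that $U'\lesssim K^2M+U/K$.

\begin{prop}\label{young}
The young pairs have energy $O(U'+M+U/K)$.
\end{prop}

\begin{proof}
By Lemma~\ref{dominated}, the pairs that are $(n,2^{-n})$-dominated or $(n,2^{-n/16})$-dominated have energy $O(n2^{-n/32}(M+U))$. These bounds sum over dyadic $n\ge K$ to $O(M+U/K)$. We call terms of this size \emph{negligible}.

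Fix an integer $w\in[1,K/10]$, and put $L(n)=10\log n+40+w$. Consider the young pairs with given $n$ and $j$ that are not $(n,2^{-n})$-dominated. They have multiplicity $O(n)$. Apply Lemma~\ref{cover} with $\tau=\sigma_j$ and a dyadic $\theta\in[2^{-n/4},2^{-n/8}]$.

In case (a), the point $z_y(t)$ lies in $L_j$. In case (b), the absence of domination gives
\[ \nu_{z_y(t),\sigma_{j-5}}(B(y_1,\sigma_{j-n/2}))\lesssim2^{-n/2}. \]
Hence $(y,t)$ has a $(\theta/1024)$-swing in $[\sigma_{j+7},\sigma_{j-5}]$. It is counted by $V_{j-5}$ in Lemma~\ref{swing}, with $a=12$ and $L=L(n)$.

Now average over the $\approx n$ choices of $\theta$, which cancels the multiplicity, and sum over $j\ge n$. Use Lemma~\ref{swing} with $\theta_-=2^{-n/3}$, $\theta_+=2^{-n/8}$ and $A=2^{n/20}$. Up to negligible terms, the energy of all young pairs is
\[ \lesssim\sum_{n\ge K}\E_*(\X^n). \]
Here $\X^n$ is the set of pairs such that, for some $j'\ge n$,
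\begin{equation}\label{Xn}
\begin{gathered}
L(n)-2\le j'-i(p)\le L(n)+13,\\
\delta(z_p)\le\sigma_{j'-5},\qquad2^{-n/2}\le h_p(\sigma_{j'})\le2^{-n/16}.
\end{gathered}
\end{equation}

Suppose $p\in\X^n\cap\X^{n'}$ with $n'\le n/32$. The index in (\ref{Xn}) for $n'$ is at least five below that for $n$, and the height there is at least $2^{-n/64}$. So $p$ is $(n,2^{-n/16})$-dominated. Up to negligible terms, the sum is therefore $\lesssim\E_*(\bigcup_n\X^n)$.

The pairs in this union that are not young contribute at most $U'$. Let $p\in\X^n$ be young, with height parameter $n^*$. By (\ref{Xn}), $j(p)\ge j'-9$.

If $j(p)\ge j'+5$, then $p$ has age greater than $L(n)$, so $n^*>n$. Since $h_p(\sigma_{j'})\ge2^{-n/2}$, the pair is $(n^*,2^{-n^*})$-dominated. Such pairs are negligible.

Otherwise $|j(p)-j'|\le9$. A given pair then allows $O(1)$ values of $j'$. By (\ref{Xn}), each $j'$ allows $O(1)$ values of $n$, and each of these allows $O(1)$ values of $w$. So on average over $w$, these pairs have $\E_*$-measure $O(U/K)$. Choosing the best $w$ completes the proof.
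\end{proof}

This proves (\ref{goal}), and with it Theorem~\ref{energy}.

\section{Circular Means}

Let $\gamma$ be a smooth function on $\R$ that equals $\sqrt{1-s^2}$ for $|s|\le\frac12$ and satisfies $\frac12\le-\gamma''\le2$ and $|\gamma'''|\le C$. Let $0\le\chi\le1$ be a smooth bump supported in $[-\frac14,\frac14]$. On nonnegative functions, $A_r$ is bounded by a constant times a finite sum of rotated copies of
\[ T_rf(\mathbf z)=\int f\big(\mathbf z-r(s,\gamma(s))\big)\chi(s)\,ds . \]
An \emph{incidence} is a pair $(y,s)$ with $|s|\le\frac14$. We measure incidences by $f(y)\,dy\,ds$, and again call this measure $m$.

Let $f\ge0$ be bounded and supported in $[0,1]^2$, and let $R\ge10$. Use the coordinates $\mathbf z=(Rt,\,b+R\gamma(t))$, in which $d\mathbf z=R\,dt\,db$. The point $y+R(s,\gamma(s))$ becomes $z_y(t)$, where $t=s+y_1/R$ and
\[ P(t,x)=R\big(\gamma(t-x/R)-\gamma(t)\big). \]
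This function satisfies the hypotheses of Section~2, uniformly in $R$. With $d\mu=f\,dy$, put
\[ u_R(z)=\sup_{\rho>0}\nu_{z,\rho}(\R),\qquad|t|\le1. \]
We also regard $u_R$ as a function of the incidence. The Hardy--Littlewood inequality in $b$ gives
\begin{equation}\label{HL}
|\{(t,b):u_R>\lambda\}|\lesssim\|f\|_1/\lambda .
\end{equation}

\begin{prop}\label{compare}
For all $R,R'\ge10$ and $\lambda,\lambda'>0$,
\[ m\{u_R\le\lambda,\ u_{R'}>\lambda'\}\lesssim(\lambda/\lambda')^{1/2}\|f\|_1 . \]
\end{prop}

\begin{proof}
Normalize $\lambda=1$, and define $G$ and $U$ using the radius $R$. We may assume that $X=\{u_R\le1\}$ is nonempty.

Let $s$ and $s'$ be the parameters of $y$ at the crossing of a pair $p$, for the radii $R$ and $R'$ respectively. By the mean value theorem,
\[ \gamma'(s+O(d(p)))=\frac{y_2-y_2'}{y_1-y_1'}=\gamma'(s'+O(d(p))), \]
so $|s-s'|\lesssim d(p)$. Suppose $(y,s')\in X$. Then the crossing for the radius $R$ satisfies $\delta(z_p)\lesssim d(p)$ and $\dist_{y_1,d(p)}(z_p,G)\lesssim d(p)^2\le\sigma_{i+2}$. By (\ref{cap}), such a pair has weight $\approx1$ in $\E_*$, unless $i(p)\le C$.

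Form $S_X$ with the radius $R'$. By (\ref{L2}) and Theorem~\ref{energy}, $\|S_X\|_2^2\lesssim U+M\lesssim M$. The measure to be estimated is the integral of $S_X$ over $\{u_{R'}>\lambda'\}$. Now apply Cauchy--Schwarz and (\ref{HL}).
\end{proof}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem~\ref{main}, Upper Bound]
By monotone convergence, we may take $S=\{r_1<\dots<r_n\}$, and $f\ge0$ bounded with compact support. Let $N=4N(S)$. Put $\eta_k=(r_{k-N}/r_k)^{1/4}$ for $N<k\le n$, and $\eta_k=1$ for the other $k\in[1,n+N]$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eta}
\sum_k\eta_k\lesssim N .
\end{equation}
The definition of $N(S)$ also shows that each interval $[r,2r]$ contains $O(N)$ radii.

Make a Calder\'on--Zygmund decomposition at height $\alpha$ using Whitney squares $Q$, of side $\ell_Q$. Then $f\le\alpha$ almost everywhere off the squares. The functions $f_Q=f\mathbf 1_Q$ have mass $M_Q\lesssim\alpha|Q|$, and $\sum|Q|\lesssim\|f\|_1/\alpha$. Call $Q,Q'$ \emph{neighbors} if their distance is at most $C_0\max(\ell_Q,\ell_{Q'})$, where $C_0$ is a large constant. After subdividing the squares, each has $O(1)$ neighbors. We discard the set $\bigcup30Q$, and with it all terms $T_{r_k}f_Q$ with $r_k<10\ell_Q$.

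Fix $Q$ and $r_k\ge10\ell_Q$. Rescale $Q$ to the unit square, let $R=r_k/\ell_Q$, and define the sets of incidences
\[ X_k^+=\{u_R\le R\alpha/\eta_{k+N}\},\qquad X_k^-=\{u_R\le R\alpha\eta_k\}. \]
For the first $N$ such indices $k$, set $X_k^-=\emptyset$ instead. We split $T_{r_k}f_Q$ into a high, a middle and a low part. They come from the incidences outside $X_k^+$, in $X_k^+\setminus X_k^-$, and in $X_k^-$.

By (\ref{HL}), the high part is carried by a set of area $O(\eta_{k+N}M_Q/\alpha)$. By (\ref{eta}), all these sets together have area $O(N\|f\|_1/\alpha)$.

After the first $N$ indices, Proposition~\ref{compare} gives $m(X^+_{k-N}\setminus X_k^-)\lesssim\eta_kM_Q$. Hence
\[ m(X_k^+\setminus X_k^-)\le m(X_k^+)-m(X^+_{k-N})+C\eta_kM_Q . \]
The sum over $k$ telescopes. So the middle parts have total $L^1$ norm $O(N\|f\|_1)$.

It remains to add the low parts over the squares with $10\ell_Q\le r_{k-N}$. We use the cancellation between distant squares, as in \cite{Christ,STW}. In the rescaled picture, thicken the curves of $Q$ with radius
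\[ \rho_y(t)=c\min\big(1,\ \epsilon+\dist(z_y(t),\{u_R\le R\alpha\eta_k\})\big), \]
and let
\[ g_Q=R^{-1}\int F_y\,\chi(t-y_1/R)f_Q(y)\,dy. \]
By (\ref{cap}) and $R^{-1}\le\eta_k$, we have $g_Q\lesssim\eta_k\alpha$. As $\epsilon\to0$, the lower limit of $g_Q$ dominates the low part almost everywhere.

Let $\bar f_Q$ be the constant function on $Q$ with mass $M_Q$. In the original coordinates, put $\Delta_Q=g_Q-T_{r_k}\bar f_Q$. Then $\sum_QT_{r_k}\bar f_Q\lesssim\alpha$. By Chebyshev's inequality and Fatou's lemma, it suffices to show that
\begin{equation}\label{low}
\sum_k\Big\|\sum_Q\Delta_Q\Big\|_2^2\lesssim N\alpha\|f\|_1,
\end{equation}
uniformly in $\epsilon$. We have $\|\Delta_Q\|_2^2\lesssim\eta_k\alpha M_Q$, which takes care of neighbors.

Let $Q,Q'$ be squares that are not neighbors, at distance $d$, with $\ell=\ell_Q\ge\ell_{Q'}$. Write $r=r_k$. Both $g_Q$ and $T_r\bar f_Q$ are mixtures, of total mass $M_Q$, of measures $r^{-1}\chi((\mathbf z_1-y_1)/r)\,d\mathbf z_1$ on graphs. Each graph differs from the one for the center of $Q$ by $O(\ell)$ in position and $O(\ell/r)$ in slope, over the relevant range $|\mathbf z_1-y_1|\lesssim r$. The same holds for $Q'$.

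The supports for $Q$ and $Q'$ are disjoint unless $d\lesssim r$ and the squares have horizontal separation $\approx d$. In that case, two such graphs have slopes differing by $\approx d/r$, and they cross at most once. They contribute to the inner product the product of their weights at the crossing, divided by the difference of slopes. Passing to the centers moves the crossing by $O(\ell r/d)$. So the contribution changes by $O(\ell/(rd^2))$. The contributions of the centers cancel, leaving
\[ |\langle\Delta_Q,\Delta_{Q'}\rangle|\lesssim M_QM_{Q'}\frac{\ell}{r_kd^2}\,\mathbf 1\{d\lesssim r_k\}. \]
The sum over $k$ is $O(NM_QM_{Q'}\ell/d^3)$. Since $M_{Q'}\lesssim\alpha|Q'|$, the sum of this over $Q'$ is $O(N\alpha M_Q)$. This proves (\ref{low}).
\end{proof}

\subsection{Lower Bound}

We use the following result of Lai and Liu \cite[Corollary~1.4, with $d=2$]{LL}. For an integer $L\ge1$, let $K_L(S)$ be the number of intervals $[2^{jL},2^{(j+1)L})$ that meet the finite set $S$. Then
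\begin{equation}\label{LL}
W(S)\ge c\,\frac{\#S}{\max(K_L(S),2^L)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, Lower Bound]
We may assume that $S$ is finite. Let $w=W(S)/c$, with $c$ as in (\ref{LL}), so that $w\ge\frac12$. Let $N=\lceil6w\rceil$.

Fix $L$, and call one of the intervals above \emph{crowded} if it contains more than $3w$ radii. Let $S'$ consist of the radii in crowded intervals and in the intervals adjacent to them. If $S'$ is nonempty, then $\#S'>wK_L(S')$. So (\ref{LL}), applied to $S'$, gives $\#S'\le w2^L$.

If $r_{k+N}\le2^Lr_k$, then $r_k\in S'$. Therefore
\[ \sum_k\frac{r_k}{r_{k+2N}}\le\sum_k\Big(\frac{r_k}{r_{k+N}}\Big)^2\le\sum_{L\ge1}w2^L\,4^{1-L}=4w\le2N . \]
Thus $N(S)\le2N\lesssim W(S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conv}]
The summability condition is equivalent to $N(\{r_k\})<\infty$, and hence to $W(\{r_k\})<\infty$. The weak type inequality extends convergence from continuous functions to $L^1$.

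Conversely, suppose that convergence holds for all $f\in L^1(\R^2)$. Then it holds on the torus, and Stein's maximal principle \cite{Stein} gives a weak type $(1,1)$ inequality there. Cutting $f$ into small squares transfers this inequality to the plane for the radii below $1/10$. Only finitely many radii remain.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} does not identify the largest Orlicz class on which the means $A_{2^{-k}}f$ converge almost everywhere. That question asks how concentrated $f$ must be for $n$ radii to interact, and our estimate does not use the size of $f$. Can the triple logarithm of \cite{CK} be replaced by a much more slowly growing function?

We have treated only the plane. Several steps use the ordering of points along a curve, notably the definition of height and the Hilbert inequality in Lemma~\ref{wide}.

Finally, we do not know the best exponent in Proposition~\ref{compare}. Any positive exponent would give Theorem~\ref{main}, with different constants.

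\end{document}
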